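\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sS}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Fredholm Properties of Elliptic Operators on $\R^n$\\ without Asymptotic Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
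\maketitle

\begin{abstract}
We determine when a uniformly elliptic $k\times k$ system on $\R^n$ is Fredholm on a weighted function space, assuming only symbol estimates for the coefficients and no limits at infinity. There are two conditions: no blow-down of the system has a solution of the critical size, and an explicit integral of the principal symbol stays bounded. The second condition is redundant precisely when $n$ is odd or $k<n$. We also obtain index formulae, the structure of the set of exceptional weights, and a bound of optimal order for the dimension of the space of solutions of polynomial growth.
\end{abstract}

\section{Introduction}

This paper concerns elliptic systems on $\R^n$, $n\ge2$, whose coefficients have the size dictated by scaling but need not settle down in any sense as $|x|\to\infty$. Elton \cite{E} showed that if the coefficients are asymptotically homogeneous then such a system is Fredholm, on weighted spaces of Sobolev, H\"older, Besov or Triebel--Lizorkin type, for every weight outside a discrete set. We drop the asymptotic hypothesis, keep all of the spaces, and prove the following.
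\begin{itemize}
\item A necessary and sufficient condition for the Fredholm property which makes no reference to the adjoint.
\item Formulae for the index in terms of any one limit of the operator at infinity.
\item A description of the set of exceptional weights.
\item A Liouville theorem of optimal order.
\end{itemize}
To keep the statements short we begin with scalar operators on Sobolev spaces. Put $\Lambda(x)=(1+|x|^2)^{1/2}$, and let $S^\gamma$ be the set of smooth functions $a$ with $|D^\alpha a|\le C_\alpha\Lambda^{\gamma-|\alpha|}$ for all $\alpha$.

\begin{defn}
The operator $A=\sum_{|\alpha|\le m}a^\alpha(x)D^\alpha$ is a \emph{scale-bounded elliptic operator} if $a^\alpha\in S^{|\alpha|-m}$ and $|\sum_{|\alpha|=m}a^\alpha(x)\xi^\alpha|\ge c|\xi|^m$ for some $c>0$. A \emph{blow-down} of $A$ is a limit, in $C^\infty_{\rm loc}(\R^n\setminus0)$ and along some sequence $\rho\to\infty$, of the operators
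\[
A_\rho=\sum_{|\alpha|\le m}\rho^{m-|\alpha|}a^\alpha(\rho x)D^\alpha .
\]
We write $\Gamma(A)$ for the set of $\beta\in\R$ such that some blow-down annihilates a function $u\ne0$ on $\R^n\setminus0$ with $|u(x)|\le C|x|^{m-\beta}$.
\end{defn}

Blow-downs always exist, by the Arzel\`a--Ascoli theorem. The operators of \cite{E} are those with exactly one blow-down. For them $\Gamma(A)$ is the set of imaginary parts of the eigenvalues of an operator pencil on the sphere, as in \cite{E}.

For $1<p<\infty$ and $l\in\N_0$ let $X^{p,l}_\beta$ be the space with norm $\sum_{|\alpha|\le l}\|\Lambda^{\beta+|\alpha|-n/p}D^\alpha u\|_{L^p}$; it is called $H^{p,l}_{\beta-n/p}$ in \cite{E}. Let $A^{(\beta)}$ denote the map $A:X^{p,l+m}_{\beta-m}\to X^{p,l}_\beta$, where $A$ is any scale-bounded elliptic operator.

\begin{thm}\label{i1}
The map $A^{(\beta)}$ is Fredholm if and only if $\beta\notin\Gamma(A)$. Its kernel and index are then independent of $p$ and $l$.
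\end{thm}

\begin{thm}\label{i2}
Let $\beta_1<\beta_2$ lie outside $\Gamma(A)$. For every blow-down $L$ of $A$,
\[
\Index A^{(\beta_1)}-\Index A^{(\beta_2)}
=\dim\bigl\{u : Lu=0,\ |u|\le C_u(|x|^{m-\beta_1}+|x|^{m-\beta_2})\bigr\}.
\]
\end{thm}

\begin{thm}\label{i3}
Suppose $\Gamma(A)\ne\R$. There is a constant $C$ such that, for all $R\ge1$, the solutions of $Au=0$ on $\R^n$ with $u=O(\Lambda^R)$ form a space of dimension at most $CR^{n-1}$, and at most $CR^{n-1}$ components of $\Gamma(A)$ meet $[-R,R]$. The set $\Gamma(A)$ is a locally finite union of closed intervals, and for $\beta\in\Gamma(A)$ the range of $A^{(\beta)}$ is not closed.
\end{thm}

Here intervals may be points or half-lines. The exponent $n-1$ is optimal in both bounds. Any finite union of compact intervals occurs as the part of $\Gamma(A)$ in a bounded window, and $\Gamma(A)=\R$ is possible.

One would like Theorem \ref{i1} to hold for all elliptic systems. It does not, and the failure can be described completely. For a $k\times k$ system $\cA$ with principal symbol $\sigma(x,\xi)$ put
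\begin{equation}\label{W}
W(R)=\int_{|x|\le R,\ |\xi|=1}\Omega(\sigma),\qquad
\Omega(\sigma)=c_n\tr\bigl((\sigma^{-1}d\sigma)^{2n-1}\bigr),
\end{equation}
where $c_n\neq0$ is the constant in the index formula \eqref{AS} below.

\begin{thm}\label{i4}
A scale-bounded elliptic system is Fredholm at the weight $\beta$ if and only if $\beta\notin\Gamma(\cA)$ and $W$ is bounded. If $n$ is odd or $k<n$ then $W\equiv0$. For every even $n$ and every $k\ge n$ there is a system with $\Gamma(\cA)=\emptyset$ which is Fredholm at no weight.
\end{thm}

Section \ref{s2} recalls the function spaces, and Section \ref{s3} treats operators on a cylinder; its main step is Proposition \ref{adj}. The general results, for Douglis--Nirenberg systems on all the spaces of \cite{E}, are in Section \ref{s4}. Theorems \ref{i1} and \ref{i4} are contained in Theorems \ref{main} and \ref{parity}, Theorem \ref{i2} in Theorem \ref{jump}, and Theorem \ref{i3} in Theorems \ref{liou} and \ref{struct}. Theorem \ref{compare} shows that the index itself is determined by one blow-down together with $W$. As in \cite{E}, coefficients are assumed smooth, so that all the spaces can be treated at once (but see Remark \ref{rough}).

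\medskip

Two lines of earlier work are relevant. The first assumes a definite behaviour at infinity. Asymptotically homogeneous coefficients are treated in \cite{NW,LM1,LM2,E}, and slowly oscillating conical singularities in \cite{RST}. Periodic ends were studied by Taubes \cite{T} and by Mrowka, Ruberman and Saveliev \cite{MRS}. There the index on the compact quotient must vanish if any weight is to be Fredholm; boundedness of $W$ is the form this condition takes without periodicity.

The second line is the method of limit operators, which allows general bounded coefficients. Mukhamadiev \cite{M2} showed that an elliptic operator has closed range and finite dimensional kernel exactly when no limit operator has a non-zero bounded solution (Favard's condition), and is Fredholm exactly when all limit operators are invertible. Volpert and Volpert \cite{VV} treat Douglis--Nirenberg problems in unbounded domains, and obtain the Fredholm property by imposing a second condition on the adjoint limit problems. Thus Theorem \ref{main}(i) is essentially known for Sobolev and H\"older spaces, and Lemmas \ref{lower} and \ref{weyl} adapt arguments from this theory.

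Favard's condition alone is known to suffice for band-dominated operators on $\ell^p(\Z,\C^d)$ and for certain locally compact perturbations of the identity \cite{CL,Se}. Seidel \cite{Se} points out that this fails for general infinite dimensional fibres, and by Theorem \ref{i4} it fails even for elliptic differential operators. Closest to our method is Mukhamadiev \cite{M1} (see the account in \cite[\S1.2]{CL}). He deduced invertibility from Favard's condition for recurrent operators, almost periodic in all but one variable, whose periodic approximations have index zero. We use the same idea of periodic approximation, but need no recurrence and identify the exact obstruction.

Finally, our description of $\Gamma$ is an elliptic analogue of the spectral theorem of Sacker and Sell \cite{SS} for ordinary differential equations. The dimension bound adapts Li's trace argument \cite{Li}; see also Colding and Minicozzi \cite{CM}. The semi-Fredholm estimate takes the place of the mean value inequality on large balls, which general systems lack.

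\subsection{Notation}

We identify $\R^n\setminus0$ with the cylinder $\Pi=\R\times S^{n-1}$ by $x=e^t\omega$, and write $r=e^t$, $D=-i\partial$ and $\langle t\rangle=(1+t^2)^{1/2}$. Fix a smooth non-decreasing $\chi$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$ for $t\ge1$, and put $\chi_a=\chi(t-a)$. If $B$ is an operator on $\Pi$, then $\tau_aB$ is obtained by replacing $t$ with $t+a$ in the coefficients. For $\kappa\in\Z^k$, $r^\kappa$ is the diagonal matrix with entries $r^{\kappa_j}$, and similarly for other powers.

A map is $\Phi_+$ if it has closed range and finite dimensional kernel. Such maps form an open set on which the index, possibly $-\infty$, is locally constant \cite[Ch.~IV]{Ka}. Statements in \cite{E} are cited by their numbers in the arXiv version.

\section{Function spaces}\label{s2}

\subsection{Admissible spaces}

Following \cite[\S2]{E}, an \emph{admissible space} is a Banach space $E$, with continuous inclusions $\sS\subset E\subset\sS'$ and a translation invariant norm, such that $(a,u)\mapsto a(x,D)u$ is continuous from $S^0_{1,0}\times E$ to $E$, and $E$ is invariant under changes of coordinates. The last condition refers to diffeomorphisms which are linear outside a compact set and, as used in \cite[\S2.1]{E}, to changes between charts $\R\times U$ of $\Pi$. Examples are the Sobolev spaces of any real order with $1<p<\infty$, the H\"older--Zygmund spaces, and the Besov and Triebel--Lizorkin spaces listed in \cite[\S2.4]{E}.

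Put $E^s=\Lambda(D)^{-s}E$ and $E^\kappa=\prod_jE^{\kappa_j}$. The spaces $E^\kappa(\Pi)$, $\sS(\Pi)$ and $\sS'(\Pi)$ are defined by a finite atlas of charts $\R\times U$. When $E=L^2$ we write $H^\kappa$ for $E^\kappa(\Pi)$ and $\|\cdot\|_\kappa$ for its norm. The weighted space $X^\kappa_\beta E$ on $\R^n$ has norm
\[
\|(1-\chi_0)u\|_{E^\kappa}+\|\chi_0\,e^{\beta t}r^{-\kappa}u\|_{E^\kappa(\Pi)} .
\]
Other cut-offs give equivalent norms, and $\Lambda^\gamma:X^\kappa_{\beta+\gamma}E\to X^\kappa_\beta E$ is an isomorphism. The inclusions $\sS(\Pi)\subset E^\kappa(\Pi)\subset\sS'(\Pi)$ are continuous, and the norm of $E^\kappa(\Pi)$ is invariant under translation in $t$.

We say that an operator on $\Pi$ is in $\Psi^d$ if its localisations to the charts $\R\times U$ have symbols in $S^d_{1,0}(\R^n\times\R^n)$. Such an operator is continuous on $\sS(\Pi)$, on $\sS'(\Pi)$, and from $E^{s+d}(\Pi)$ to $E^s(\Pi)$. All of this is in \cite[\S\S2.1--2.4]{E}.

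\subsection{Elliptic operators}

Let $\mu,\nu\in\Z^k$. A \emph{uniform operator of order $(\mu,\nu)$} on $\Pi$ is a $k\times k$ matrix $B$ of differential operators, with $B_{ij}$ of order at most $\mu_j-\nu_i$, whose coefficients are bounded together with all their derivatives. It maps $E^\mu(\Pi)$ to $E^\nu(\Pi)$ with norm at most $C\|B\|_{C^l}$, where $l$ depends only on the spaces and $\|B\|_{C^l}$ is the $C^l$ norm of the coefficients. The formal adjoint $B^*$ has order $(-\nu,-\mu)$.

We call $B$ \emph{elliptic} if its Douglis--Nirenberg principal symbol satisfies $|\det\sigma|\ge c>0$ on the unit cosphere bundle. A family of such operators is \emph{bounded} if $c$ and the bounds on the coefficients can be chosen uniformly. Limits of operators are limits of coefficients in $C^\infty_{\rm loc}$, so each sequence in a bounded family has a convergent subsequence.

We use two standard consequences of the symbol calculus \cite[\S18.1]{H}.
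\begin{itemize}
\item[(E1)] For slabs (or balls) $K\Subset K'$ and integers $l,N$,
\[
\|v\|_{H^{\mu+l}(K)}\le C\bigl(\|Bv\|_{H^{\nu+l}(K')}+\|v\|_{H^{-N}(K')}\bigr),
\]
with $C$ uniform over bounded families. In particular, a bounded solution of $Bv=0$ on $\Pi$ has bounded derivatives of all orders.
\item[(E2)] There is a parametrix $Q$, with $Q_{ji}\in\Psi^{\nu_i-\mu_j}$, such that $I-QB$ and $I-BQ$ have kernels which are supported in $|t-t'|\le1$ and bounded together with all derivatives. Likewise an elliptic system $\cA$ on $\R^n$ has a properly supported parametrix $\cQ$ with smoothing errors.
\end{itemize}

\section{Model problems}\label{s3}

\subsection{Limit operators and a priori estimates}

Let $B$ be a uniform elliptic operator defined at least for $t\ge0$. Write $\Lim B$ for the set of limits of $\tau_{s_j}B$ with $s_j\to+\infty$. This set is closed under translations and limits, and $\Lim B^*=(\Lim B)^*$. An operator on $\Pi$ is \emph{$L^\infty$-injective} if it annihilates no bounded function other than $0$.

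\begin{lem}\label{lower}
Let $(B_j)$ be a bounded family of uniform elliptic operators on $\Pi$. Suppose that every limit of a sequence $\tau_{a_l}B_{j_l}$, with $a_l\in\R$ and $j_l\to\infty$, is $L^\infty$-injective. Then there is $C$ such that, for all large $j$, $B_j$ is $L^\infty$-injective and $\|v\|_\mu\le C\|B_jv\|_\nu$ for all $v\in H^\mu$.
\end{lem}

\begin{proof}
Fix $\phi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\phi_a=\phi(t-a)$ and $[v]_\kappa=\sup_a\|\phi_av\|_\kappa$. We first claim that, for large $j$,
\begin{equation}\label{sup}
[v]_\mu\le C[B_jv]_\nu\quad\text{whenever }[v]_\mu<\infty .
\end{equation}
Otherwise, after passing to a subsequence and translating each $B_j$, there are $v_j$ with $[v_j]_\mu=1$, $\|\phi_0v_j\|_\mu\ge\frac12$ and $[B_jv_j]_\nu\to0$. We may assume that $B_j\to L$ and that $v_j\to v$ in $H^{\mu-1}_{\rm loc}$. Then $Lv=0$ and $[v]_\mu\le1$. By (E1), $v$ is bounded and $v\ne0$. This contradiction proves \eqref{sup}, and with it the $L^\infty$-injectivity.

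Now let $g_a=e^{-\eps\langle t-a\rangle}$ and $v\in H^\mu$. The coefficients of $B_j-g_aB_jg_a^{-1}$, and their derivatives, are $O(\eps)$. So \eqref{sup} gives $[g_av]_\mu\le C[g_aB_jv]_\nu+C\eps[g_av]_\mu$. Fixing $\eps$ small we get $\|\phi_av\|_\mu\le C\|g_aB_jv\|_\nu$. Square this and integrate in $a$.
\end{proof}

The converse is needed for rather general norms. Two continuous, translation invariant norms $\|\cdot\|'$, $\|\cdot\|''$ on $\sS(\Pi)^k$ form a \emph{$(\mu,\nu)$-pair} if, for some $l$,
\[
\|\phi v\|'\le C\|\phi\|_{C^l}\|v\|',\qquad \|Pv\|''\le C\|P\|_{C^l}\|v\|'
\]
for all functions $\phi(t)$ with bounded derivatives and all uniform operators $P$ of order $(\mu,\nu)$. The norms of $E^\mu(\Pi)$ and $E^\nu(\Pi)$ form such a pair. The norms dual to those of $E^\nu(\Pi)$ and $E^\mu(\Pi)$ form a $(-\nu,-\mu)$-pair.

\begin{lem}\label{weyl}
Let $B$ be uniform and elliptic of order $(\mu,\nu)$. Suppose that, for some $(\mu,\nu)$-pair and some $T$, we have $\|v\|'\le C\|Bv\|''$ on a subspace of finite codimension in $C_0^\infty(\{t>T\})$. Then every $L\in\Lim B$ is $L^\infty$-injective.
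\end{lem}

\begin{proof}
Let $\tau_{s_j}B\to L$ and suppose $Lu=0$ with $u\ne0$ bounded. Put $g=e^{-\eps\langle t\rangle}$. Then $gu\in\sS(\Pi)$ and $L(gu)=(L-gLg^{-1})gu$. Hence $\|L(gu)\|''\le C\eps\|gu\|'$, where here and below constants are independent of $\eps$. By density there is $v\in C_0^\infty(\Pi)$ with $\|v\|'=1$ and $\|Lv\|''\le C\eps$. The translates $v_j=v(\cdot-s_j)$ then satisfy $\|Bv_j\|''\le C\eps$ for large $j$.

Let $M$ be the codimension. Choose $M+1$ of these translates, supported in slabs at mutual distance at least $2$. Some combination $y=\sum c_jv_j$ with $\max|c_j|=1$ lies in the subspace. Multiplying by a cut-off which isolates the largest term gives
\[
1\le C\|y\|'\le C\|By\|''\le C(M+1)\eps,
\]
which is false for small $\eps$.
\end{proof}

\subsection{Periodic operators}

Let $M$ be a closed parallelisable $n$-manifold, and let $P$ be a classical elliptic pseudo-differential system on $\C^k$-valued functions with principal symbol $\sigma$. The Todd class is trivial, so the Atiyah--Singer theorem \cite{AS} (see also \cite{BS}) reads
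\begin{equation}\label{AS}
\Index_MP=\int_{S^*M}\Omega(\sigma),\qquad c_n=\pm\frac{(n-1)!}{(2\pi i)^n(2n-1)!}.
\end{equation}
Cosphere bundles are oriented by the symplectic form, and the sign is fixed once and for all so that \eqref{AS} holds. The formula covers Douglis--Nirenberg systems, since composition with diagonal powers of $1-\Delta$ reduces these to order zero without changing $\sigma$ on $S^*M$. It applies to $M_\ell=(\R/\ell\Z)\times S^{n-1}$, which has the orthonormal coframe $r^{-1}dx_1,\dots,r^{-1}dx_n$.

\begin{lem}\label{per}
Let $P$ be elliptic on $\Pi$, of period $\ell$ in $t$, and $L^\infty$-injective. If $\Index_{M_\ell}P=0$ then $P:H^\mu\to H^\nu$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lower}, $P$ is bounded below. If it is not onto, there is a non-zero $v\in L^2(\Pi)$ with $P^*v=0$. The Floquet transform $\sum_le^{-il\theta}v(t+l\ell,\omega)$ converges in $L^2(d\theta;L^2_{\rm loc})$, and for some real $\theta$ it is a non-zero quasi-periodic solution of the same equation. So $e^{-i\theta t/\ell}Pe^{i\theta t/\ell}$ has a non-zero cokernel on $M_\ell$. This operator has the same principal symbol as $P$, hence index zero, hence a non-zero kernel. That gives a non-zero bounded solution of $Pu=0$, a contradiction.
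\end{proof}

\subsection{Adjoint operators}

For a uniform elliptic $B$ with principal symbol $\sigma$, let $w(s)$ be the integral of $\Omega(\sigma)$ over the part of $S^*\Pi$ where $0\le t\le s$.

\begin{prop}\label{adj}
Suppose every operator in $\Lim B$ is $L^\infty$-injective. Then the same is true of $\Lim B^*$ if and only if $w$ is bounded.
\end{prop}

\begin{proof}
Consider any sequence $s_j\to\infty$ such that $s_{j+1}-s_j\to\infty$ and $\tau_{s_j}B$ converges, say to $L$. For $i<j$ put $\ell=s_j-s_i$, and let $P_{ij}$ be the operator of period $\ell$ which equals
\[
(1-\chi_{s_j-1})B+\chi_{s_j-1}\,\tau_{-\ell}B\qquad\text{for }s_i\le t\le s_j .
\]
Its coefficients are smooth. Within any fixed distance of $t=s_j$, both $B$ and $\tau_{-\ell}B$ are close to $\tau_{-s_j}L$ when $i$ is large. So for large $i$ the $P_{ij}$ form a bounded family of elliptic operators, and \eqref{AS} gives
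\begin{equation}\label{closing}
\Index_{M_\ell}P_{ij}=w(s_j)-w(s_i)+o(1)\qquad(i\to\infty,\text{ uniformly in }j>i).
\end{equation}
Every limit of translates of the $P_{ij}$ with $i\to\infty$ belongs to $\Lim B$. Indeed, if the centres of translation stay at bounded distance from $s_i+\ell\Z$, the limit is a translate of $L$. If that distance tends to infinity, it is a limit of translates of $B$. Lemma \ref{lower}, applied to arbitrary sequences of pairs $(i,j)$ with $i\to\infty$, therefore provides $i_0$ and $C$ such that
\begin{equation}\label{unif}
P_{ij}\text{ is $L^\infty$-injective and }\|v\|_\mu\le C\|P_{ij}v\|_\nu\qquad(j>i\ge i_0).
\end{equation}

Suppose $w$ is bounded. Choose the sequence so that $w(s_j)$ also converges. The integer \eqref{closing} then vanishes for all large $i$ and all $j>i$. Fix such an $i\ge i_0$. By Lemma \ref{per} and \eqref{unif}, $P_{ij}$ is invertible with inverse bounded independently of $j$. By duality, $\|v\|_{-\nu}\le C\|P_{ij}^*v\|_{-\mu}$. If $v\in C_0^\infty(\{t>s_i\})$ then $P_{ij}^*v=B^*v$ for large $j$. So Lemma \ref{weyl} applies to $B^*$.

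Conversely, suppose $w$ is unbounded. Choose the sequence so that also $|w(s_{j+1})-w(s_j)|\ge1$ for all $j$. If every operator in $\Lim B^*$ were $L^\infty$-injective, then by Lemma \ref{lower} both $P_{i,i+1}$ and $P_{i,i+1}^*$ would be $L^\infty$-injective for large $i$. Neither would have a non-zero periodic solution, so the index on $M_\ell$ would be zero. This contradicts \eqref{closing}.
\end{proof}

\subsection{Isomorphisms}

\begin{lem}\label{ext}
Suppose every operator in $\Lim B$ is $L^\infty$-injective. Let $\tau_{s_j}B\to L$ with $s_j\to\infty$, and let $a\in\R$. Then $L$ and, for large $j$, the operators $(1-\chi_a)L+\chi_a\tau_{s_j}B$ are elliptic and bounded below from $H^\mu$ to $H^\nu$. If $w$ is bounded they are isomorphisms.
\end{lem}

\begin{proof}
Ellipticity follows from the convergence on $a\le t\le a+1$. A limit of translates of these operators is a translate of $L$, a limit of translates of $L$, or a limit of translates of $B$ towards $+\infty$. In each case it lies in $\Lim B$, so Lemma \ref{lower} applies. If $w$ is bounded it also applies to the adjoints, by Proposition \ref{adj}.
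\end{proof}

The next result passes from $L^2$ to arbitrary admissible spaces. For translation invariant operators it corresponds to \cite[Theorem 3.10]{E}.

\begin{prop}\label{green}
Let $B'$ be a uniform elliptic operator on $\Pi$ of order $(\mu,\nu)$, with $\nu\in\N_0^k$, which is bounded below from $H^\mu$ to $H^\nu$. Then there is an operator $G$, continuous on $\sS(\Pi)$, on $\sS'(\Pi)$, and from $E^\nu(\Pi)$ to $E^\mu(\Pi)$ for every admissible $E$, such that $GB'=I$. If $B'H^\mu=H^\nu$ then also $B'G=I$.
\end{prop}

\begin{proof}
Let $J=(1-\Delta_\Pi)^\nu$ and $P=B'^*JB'$. Then $P$ is a uniform elliptic operator of order $(\mu,-\mu)$ with $\langle Pv,v\rangle\ge c\|v\|_\mu^2$. So $P:H^\mu\to H^{-\mu}$ is invertible.

We use the Combes--Thomas argument. Given $a$ and $b$, choose a bounded function $\psi(t)$ which equals $t$ on the supports of $\phi_a$ and $\phi_b$, and whose derivatives are bounded independently of $a$ and $b$. For a small fixed $\eps$, the operators $e^{\pm\eps\psi}Pe^{\mp\eps\psi}$ are small perturbations of $P$. Their inverses $e^{\pm\eps\psi}P^{-1}e^{\mp\eps\psi}$ are thus uniformly bounded, which gives
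\[
\|\phi_aP^{-1}\phi_b\|_{H^{-\mu}\to H^\mu}\le Ce^{-\eps|a-b|}.
\]
Let $Q$ be the parametrix of $P$ from (E2), and put $R_1=I-QP$ and $R_2=I-PQ$. Then
\[
P^{-1}=Q+R_1Q+R_1P^{-1}R_2 .
\]
By the last estimate, the kernel of $R_1P^{-1}R_2$ and all its derivatives are $O(e^{-\eps|t-t'|})$. Such a kernel has a symbol in $S^{-\infty}$ in each chart. Hence $(P^{-1})_{ij}\in\Psi^{-\mu_i-\mu_j}$, and $G=P^{-1}B'^*J$ has the stated continuity.

We have $GB'=I$ on $H^\mu$. If $B'$ is onto then $G$ is its inverse, so $B'G=I$ on $H^\nu$. Both identities extend from $\sS(\Pi)$ to $\sS'(\Pi)$ by continuity.
\end{proof}

\section{Main results}\label{s4}

\subsection{The class of operators}

\begin{defn}
Let $\mu,\nu\in\N_0^k$. A \emph{scale-bounded elliptic system of order $(\mu,\nu)$} is a $k\times k$ matrix $\cA$ with entries
\[
A_{ij}=\sum_{|\alpha|\le\mu_j-\nu_i}a^\alpha_{ij}(x)D^\alpha,\qquad a^\alpha_{ij}\in S^{|\alpha|-\mu_j+\nu_i},
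\]
whose principal symbol satisfies $|\det\sigma(x,\xi)|\ge c>0$ for $x\in\R^n$ and $|\xi|=1$. The system $\cA_\rho$ has coefficients $\rho^{\mu_j-\nu_i-|\alpha|}a_{ij}^\alpha(\rho x)$. A \emph{blow-down} is a limit $\cL$ of the $\cA_\rho$ on $\R^n\setminus0$ along a sequence $\rho\to\infty$. The set $\Gamma(\cA)$ consists of those $\beta$ for which some blow-down annihilates a function $u\ne0$ with $r^{\beta-\mu}u$ bounded on $\R^n\setminus0$. The function $W=W_\cA$ is given by \eqref{W}.
\end{defn}

From now on $\cA$ is such a system, and $\cA^{(E,\beta)}$ denotes the bounded map $\cA:X^\mu_\beta E\to X^\nu_\beta E$. Scalar operators have $\mu=m$ and $\nu=0$, and the maps in the introduction arise when $E$ is the Sobolev space $W^{l,p}$ \cite[\S2.3]{E}.

The operator $B=r^{-\nu}\cA r^\mu$ is uniform and elliptic on $\{t\ge0\}$. Replacing $\cA$ by $\cA_\rho$ replaces $B$ by $\tau_{\log\rho}B$, so blow-downs correspond to the elements $L=r^{-\nu}\cL r^\mu$ of $\Lim B$. In the coframe $r^{-1}dx_i$ the principal symbol of $B$ is $\sigma(x,\xi)$. Hence $W(e^s)=W(1)+w(s)$.

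The system $\Lambda^\beta\cA\Lambda^{-\beta}$ is again scale-bounded and elliptic. It has the same principal symbol, and its blow-downs are $r^\beta\cL r^{-\beta}$. This conjugation reduces any one weight to $\beta=0$. Note that $0\notin\Gamma(\cA)$ means that every operator in $\Lim B$ is $L^\infty$-injective.

\subsection{The Fredholm property}

\begin{thm}\label{main}
Let $E$ be an admissible space and $\beta\in\R$.
\begin{itemize}
\item[(i)] $\cA^{(E,\beta)}$ is $\Phi_+$ if and only if $\beta\notin\Gamma(\cA)$.
\item[(ii)] $\cA^{(E,\beta)}$ is Fredholm if and only if $\beta\notin\Gamma(\cA)$ and $W$ is bounded.
\item[(iii)] For $\beta\notin\Gamma(\cA)$ the kernel and the index do not depend on $E$. The set $\Gamma(\cA)$ is closed, and the index is constant on each component of its complement.
\end{itemize}
\end{thm}

\begin{proof}
We take $\beta=0$. On $\{t>0\}$ we identify $u\in X^\mu_0E$ with $r^{-\mu}u$ and $f\in X^\nu_0E$ with $r^{-\nu}f$, so that $\cA$ becomes $B$.

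\smallskip\noindent\emph{Necessity.} A $\Phi_+$ map is bounded below on a subspace of finite codimension. So Lemma \ref{weyl} gives $0\notin\Gamma(\cA)$.

Suppose that the range also has a finite dimensional complement $F$. For $f\in E^\nu(\Pi)$ write $\chi_0f=\cA u+g$, with $g\in F$ and $\|u\|\le C\|f\|$. If $v\in C_0^\infty(\{t>1\})$ annihilates $F$, then $\langle f,v\rangle=\langle\chi_0u,B^*v\rangle$. Therefore
\[
\|v\|_{E^\nu(\Pi)^*}\le C\|B^*v\|_{E^\mu(\Pi)^*}
\]
on a subspace of finite codimension. By Lemma \ref{weyl} every operator in $\Lim B^*$ is $L^\infty$-injective. By Proposition \ref{adj}, $W$ is bounded.

\smallskip\noindent\emph{Sufficiency.} Let $0\notin\Gamma(\cA)$. A translate of an operator from Lemma \ref{ext} gives a uniform elliptic $B'$ on $\Pi$ which is bounded below and equals $B$ for $t\ge T$, for some $T>0$. Let $G$ be as in Proposition \ref{green}, and put $\zeta=\chi_T$ and $\eta=1-\chi_{T+2}$. For $u\in X_0^\mu E$,
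\begin{equation}\label{rep}
\zeta u=G\bigl(\zeta\cA u+[\cA,\zeta]u\bigr),\qquad
\eta u=\eta\cQ\cA u+\eta(I-\cQ\cA)u .
\end{equation}
The first identity gives $\|u\|\le C\|\cA u\|+C\|\eta u\|_{E^\mu}$. In the second, $\eta(I-\cQ\cA)$ has a $C_0^\infty$ kernel and so is compact. Thus $\|u\|\le C\|\cA u\|+\|Ku\|$ with $K$ compact, and the map is $\Phi_+$.

If $W$ is bounded, we may also assume $B'G=I$. For $f\in X^\nu_0E$ put $u_1=\zeta G\zeta f$. Then $f_1=\cA u_1-f$ is supported in $\{t\le T+1\}$, and
\begin{equation}\label{right}
\cA(u_1-\cQ f_1)=f+(I-\cA\cQ)f_1 .
\end{equation}
The last term lies in $C_0^\infty$, has support in a fixed ball, and depends compactly on $f$. So the range has finite codimension. This proves (i) and (ii).

\smallskip\noindent\emph{Independence of $E$.} Let $u\in X_0^\mu E$ and $\cA u\in C_0^\infty$. Then $u$ is smooth, and $\zeta u\in\sS(\Pi)$ by \eqref{rep}. So $u\in X^\mu_0E'$ for every admissible $E'$. Hence the kernel does not depend on $E$, and neither does the intersection $Z$ of the range with $C_0^\infty$. If $W$ is bounded, \eqref{right} identifies the cokernel with $C_0^\infty/Z$. Otherwise the index is $-\infty$ for every $E$.

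Finally, $\Lambda^\beta\cA\Lambda^{-\beta}$ depends continuously on $\beta$ in operator norm. The remaining assertions of (iii) follow from the stability of $\Phi_+$ maps.
\end{proof}

In view of (iii) we write $\Index\cA^{(\beta)}$ for the index.

\subsection{The topological condition}

\begin{thm}\label{parity}
If $n$ is odd or $k<n$ then $W\equiv0$, so $\cA^{(E,\beta)}$ is Fredholm exactly when $\beta\notin\Gamma(\cA)$. If $n$ is even and $k\ge n$, there is a scale-bounded elliptic $k\times k$ system with $\Gamma(\cA)=\emptyset$ and $W$ unbounded. For this system every $\cA^{(E,\beta)}$ is $\Phi_+$ with index $-\infty$.
\end{thm}

\begin{proof}
A $k\times k$ matrix $\theta$ of one-forms satisfies $\theta^{2k}=0$; this is the Amitsur--Levitzki identity (see \cite{Ro}). So $\Omega(\sigma)=0$ if $k<n$. Next, $\sigma(x,-\xi)=(-1)^\nu\sigma(x,\xi)(-1)^\mu$, and multiplication by constant matrices does not change $\Omega$. Thus $\Omega(\sigma)$ is invariant under $\xi\mapsto-\xi$. For odd $n$ this map reverses the orientation of $S^{n-1}$, so $W=-W$.

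Now let $n$ be even and $k\ge n$, and put $M=M_1$.

\smallskip\noindent\emph{Step 1: a periodic operator of negative index.} The manifold $M\times\R P^{n-1}$ is closed and orientable, of dimension $2n-1$. Map it to $S^{2n-1}$ with degree one, by collapsing the complement of a small closed ball disjoint from $\{t=0\}$. Compose with a smooth based generator of $\pi_{2n-1}(U(k))\cong\Z$. The integral of $\Omega$ over this generator is non-zero, by Bott's theorem (see \cite{BS}). We obtain a smooth map $g:M\times S^{n-1}\to U(k)$ which is even in $\xi$, equals $I$ near $t=0$, and has $\int\Omega(g)\ne0$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that the integral is negative.

By the Stone--Weierstrass theorem there is a matrix polynomial $\sigma$ in $e^{\pm2\pi it}$, $\omega$ and the products $\xi_a\xi_b$ with $\|\sigma-g\|<\frac12$. Multiplying its terms by powers of $|\xi|^2$, we make $\sigma$ homogeneous of even degree $m\ge2$ in $\xi$. Then $P_0=\sigma(x,D)\circ r^m$ is an elliptic operator on $M$ with analytic coefficients. Since $\sigma$ is homotopic to $g$, its index $\iota$ is at most $-1$.

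\smallskip\noindent\emph{Step 2: removing all Floquet solutions.} Let $\mathcal V=e^{\Delta_M}L^2(M;\C^{k\times k})$. This is a separable Hilbert space of analytic matrix functions, continuously and densely embedded in the continuous ones. Let $S$ be the unit sphere of $H^m(M;\C^k)$, and define
\[
F:\mathcal V\times\C\times S\to L^2(M;\C^k),\qquad F(V,z,u)=(e^{-izt}P_0e^{izt}+V)u .
\]
The derivative of $F$ in $(z,u)$ is Fredholm, of real index $2\iota+2-1<0$. In particular the full derivative has closed range.

If $F(V,z,u)=0$ then $u$ is analytic \cite{MN}, so $u\ne0$ almost everywhere. It follows that $\{V'u:V'\in\mathcal V\}$ is dense in $L^2$, and the full derivative is onto. Hence $F^{-1}(0)$ is a manifold, and its projection to $\mathcal V$ is a smooth Fredholm map of negative index. By the Sard--Smale theorem \cite{Sm} this projection omits some $V$. Put $P=P_0+V$. Then $e^{-izt}Pe^{izt}$ is injective on $M$ for every $z\in\C$.

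\smallskip\noindent\emph{Step 3: the system on $\R^n$.} Put
\[
\cA=(1-\zeta)(-\Delta)^{m/2}I+\zeta\bigl(\sigma(x,D)+r^{-m}V\bigr),
\]
where $\zeta(r)$ rises from $0$ to $1$ in a thin shell about $r=1$ on which $g=I$. For $|\xi|=1$ the principal symbol is within $\frac12$ of a unitary matrix. So $\cA$ is scale-bounded and elliptic, with $\mu_j=m$ and $\nu_i=0$. The set $\Lim B$ consists of the translates of $P$, and $W(e^j)=j\iota+O(1)$ for $j\in\N$.

Fix $\beta$. By compactness, the operators $e^{-izt}Pe^{izt}$ on $M$ with $z\in[0,2\pi]+i\beta$ are uniformly bounded below. By Plancherel's theorem for the Floquet transform, $e^{\beta t}Pe^{-\beta t}$ is bounded below on $\Pi$. Lemma \ref{weyl} now gives $\beta\notin\Gamma(\cA)$.
\end{proof}

\begin{rem}\label{rough}
Let $n$ be odd or $k<n$. By stability of the index, a $\Phi_+$ map which is a norm limit of maps $\cA^{(E,\beta)}$ is also Fredholm. By mollification, this applies with $E=L^p$ to uniformly elliptic scalar operators for which the functions $\Lambda^{m-|\alpha|}a^\alpha$ are merely bounded and uniformly continuous in the metric $\Lambda^{-2}dx^2$.
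\end{rem}

\subsection{Index formulae}

In the proofs of this section we take $E=L^2$ and omit it from the notation. We also use the spaces $Y^\kappa_\beta=r^{\kappa-\beta}H^\kappa$ on $\R^n\setminus0$.

\begin{thm}\label{jump}
Let $W$ be bounded, and let $\beta_1<\beta_2$ lie outside $\Gamma(\cA)$. For every blow-down $\cL$, the difference $\Index\cA^{(\beta_1)}-\Index\cA^{(\beta_2)}$ is the dimension of
\[
N(\cL)=\bigl\{u:\cL u=0,\ |r^{-\mu}u|\le C_u(r^{-\beta_1}+r^{-\beta_2})\text{ on }\R^n\setminus0\bigr\}.
\]
It is positive if and only if $\Gamma(\cA)$ meets $(\beta_1,\beta_2)$.
\end{thm}

\begin{thm}\label{compare}
Let $\cA$ and $\cA'$ be scale-bounded elliptic systems of the same order, both Fredholm at the weight $\beta$. Suppose that $\cA_{\rho_j}$ and $\cA'_{\rho_j'}$ converge to the same blow-down. Then
\[
\Index\cA^{(\beta)}-\Index\cA'^{(\beta)}=\lim_{j\to\infty}\bigl(W_\cA(\rho_j)-W_{\cA'}(\rho'_j)\bigr).
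\]
In particular, if $n$ is odd or $k<n$, the index is determined by any one blow-down.
\end{thm}

Both results depend on the following excision lemma. Given a blow-down $\cL=\lim\cA_{\rho_j}$, put $\cA_j^-=(1-\chi_0)\cA_{\rho_j}+\chi_0\cL$. For large $j$ this is a scale-bounded elliptic system on $\R^n$, equal to $\cL$ for $t\ge1$.

\begin{lem}\label{graft}
If $\cA$ is Fredholm at the weight $\beta$ then, for large $j$, so is $\cA_j^-$, with the same index.
\end{lem}

\begin{proof}
Put
\[
\cA_j^+=(1-\chi_3)\cL+\chi_3\cA_{\rho_j},\qquad
\cA_j^0=\cA_{\rho_j}+(\chi_0-\chi_3)(\cL-\cA_{\rho_j}).
\]
By Lemma \ref{ext}, applied to $e^{\beta t}Be^{-\beta t}$, both $\cL$ and $\cA_j^+$ are isomorphisms $Y^\mu_\beta\to Y^\nu_\beta$ for large $j$.

The system $\cA_{\rho_j}$ is equivalent to $\cA$ by a dilation, so it has the same index. For large $j$, the segment joining it to $\cA_j^0$ consists of scale-bounded elliptic systems which agree outside a compact set. These are all Fredholm by Theorem \ref{main}. So $\cA_j^0$ also has the index of $\cA$.

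Let $\vartheta=\frac\pi2\chi_{3/2}$ and
\[
U(u,v)=(u\cos\vartheta-v\sin\vartheta,\ u\sin\vartheta+v\cos\vartheta).
\]
This is an automorphism of $X^\kappa_\beta\oplus Y^\kappa_\beta$ for each $\kappa$. The four operators $\cA_j^0$, $\cA_j^\pm$ and $\cL$ agree for $1\le t\le3$. For $t\le3$ we have $\cA_j^0=\cA_j^-$ and $\cL=\cA_j^+$, while for $t\ge1$ we have $\cA_j^0=\cA_j^+$ and $\cL=\cA_j^-$. Hence
\[
U(\cA_j^0\oplus\cL)-(\cA_j^-\oplus\cA_j^+)U=[U,\cL\oplus\cL].
\]
The right side is of lower order and supported in $\frac32\le t\le\frac52$, so it is compact. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
By Lemma \ref{graft} we may replace $\cA$ by $\cA_j^-$, which equals $\cL$ for $t\ge1$. Multiplication by $\chi_1$ induces isomorphisms of vector spaces
\[
X^\kappa_{\beta_1}/X^\kappa_{\beta_2}\cong(Y^\kappa_{\beta_1}+Y^\kappa_{\beta_2})/Y^\kappa_{\beta_2},
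\]
and these identify the maps induced by $\cA_j^-$ and by $\cL$ on the quotients. By the snake lemma, the map on the left has finite dimensional kernel and cokernel, and index $\Index\cA^{(\beta_1)}-\Index\cA^{(\beta_2)}$.

By Lemma \ref{ext}, $\cL$ is invertible on $Y^\mu_{\beta_1}$ and on $Y^\mu_{\beta_2}$. So it maps $Y^\mu_{\beta_1}+Y^\mu_{\beta_2}$ onto $Y^\nu_{\beta_1}+Y^\nu_{\beta_2}$. By the snake lemma again, the index of the map on the right is the dimension of the kernel of $\cL$ on $Y^\mu_{\beta_1}+Y^\mu_{\beta_2}$.

This kernel is contained in $N(\cL)$ by (E1). Conversely, let $u\in N(\cL)$. The functions $e^{\beta_1t}r^{-\mu}\chi_0u$ and $e^{\beta_2t}r^{-\mu}(1-\chi_0)u$ are bounded, and the corresponding conjugates of $L$ send them to $C_0^\infty(\Pi)$. By Proposition \ref{green} they lie in $\sS(\Pi)$. So $u\in Y^\mu_{\beta_1}+Y^\mu_{\beta_2}$, which proves the formula.

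If $\gamma\in\Gamma(\cA)\cap(\beta_1,\beta_2)$, then $N(\cL)\ne0$ for a blow-down $\cL$ responsible for $\gamma$, because $r^{-\gamma}\le r^{-\beta_1}+r^{-\beta_2}$. If there is no such $\gamma$, the indices agree by Theorem \ref{main}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
First consider two Fredholm systems $\cA_1$, $\cA_2$ which agree for $|x|\ge e$, with symbols $\sigma_1$, $\sigma_2$. Let $R_2$ be an inverse of $\cA_2$ modulo compact operators, and let $\cQ_2$ be a properly supported parametrix. For $\eta\in C_0^\infty$ the operator $\eta(R_2-\cQ_2)$ is compact. So $\cA_1R_2$ differs by a compact operator from
\[
T=I+(\cA_1-\cA_2)\cQ_2 .
\]
The kernel of $T-I$ has compact support, so $T$ may be transferred to a large torus without changing its index. Its principal symbol is $g=\sigma_1\sigma_2^{-1}$. By \eqref{AS},
\[
\Index\cA_1-\Index\cA_2=\int_{|x|\le e,\ |\xi|=1}\Omega(g)=W_{\cA_1}(e)-W_{\cA_2}(e).
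\]
The last step is the additivity of $\Omega$. On $GL_k\times GL_k$ the form $\Omega(gh)-\Omega(g)-\Omega(h)$ is exact and vanishes on $\{I\}\times GL_k$, so it has a primitive which vanishes there. Stokes' theorem applies because $g=I$ on $|x|=e$.

Now take $\cA_1=\cA_j^-$ and $\cA_2=(\cA')_j^-$, and use Lemma \ref{graft}. The region $|x|\le1$ contributes $W_\cA(\rho_j)-W_{\cA'}(\rho_j')$. The region $1\le|x|\le e$ contributes $o(1)$, since both symbols converge there to that of $\cL$.
\end{proof}

\begin{rem}
Suppose $\cA$ is Fredholm at $\beta$ and one blow-down $\cL=\lim\cA_{\rho_j}$ is homogeneous with constant coefficients. Taking $\cA'=\cL$ gives $\Index\cA^{(\beta)}=\Index\cL^{(\beta)}+\lim W(\rho_j)$, and $\Index\cL^{(\beta)}$ is computed explicitly in \cite{LM1}. For even $n$ and $k\ge n$ the last term can be non-zero: insert one period of the symbol from Step 1 above into $(-\Delta)^{m/2}I$. In that range the term must also be added to the formula in \cite[Theorem 4.28]{E}.
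\end{rem}

\subsection{Solutions of polynomial growth and the exceptional set}

\begin{thm}\label{liou}
Suppose $\Gamma(\cA)\ne\R$. There is $C$ such that, for all $d\ge1$, the solutions of $\cA u=0$ on $\R^n$ with $u=O(\Lambda^d)$ form a space of dimension at most $Cd^{n-1}$. Moreover $\cA^{(E,\beta)}$ has a finite dimensional kernel for all $E$ and $\beta$, and its range is closed if and only if $\beta\notin\Gamma(\cA)$.
\end{thm}

\begin{proof}
Conjugating by a power of $\Lambda$ changes $d$ by a constant, so we may assume $-1\notin\Gamma(\cA)$. Put $\lambda=\log\Lambda$ and $dm=\Lambda^{-n}dx$, and for a solution $u$ write $v=\Lambda^{-\mu}u$.

\smallskip\noindent\emph{Step 1: two pointwise estimates.} For $0<h\le\frac12$ let $K(x,h)$ be the ball with centre $x$ and radius $\varrho=h\Lambda(x)/2$. On it $|\lambda-\lambda(x)|\le h$. The functions $y\mapsto\varrho^{-\mu_j}u_j(x+\varrho y)$ solve an elliptic system on the unit ball, and these systems form a bounded family as $x$ and $h$ vary. So (E1) gives
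\begin{equation}\label{mv}
\sum_jh^{-2\mu_j}|v_j(x)|^2\le Ch^{-n}\int_{K(x,h)}\sum_jh^{-2\mu_j}|v_j|^2\,dm .
\end{equation}

By Theorem \ref{main}, $\cA^{(L^2,-1)}$ is $\Phi_+$. Choose $\psi_1,\dots,\psi_M\in C_0^\infty$ such that no non-zero element of its kernel is orthogonal to all the $\psi_i$. Then $\cA^{(L^2,-1)}$ is bounded below on the functions orthogonal to all the $\psi_i$. Let $u$ be a solution with this orthogonality, and apply the lower bound to $(1-\chi(\lambda-s+2))u$ for large $s$. With (E1) we obtain
\[
\int_{\lambda\le s-2}e^{-2\lambda}|v|^2\,dm\le Ce^{-2s}\int_{\lambda\le s}|v|^2\,dm .
\]
Together with \eqref{mv} for $h=\frac12$, this yields
\begin{equation}\label{decay}
|v(x)|^2\le Ce^{-2(s-\lambda(x))}\int_{\lambda\le s}|v|^2\,dm\qquad\text{if }\lambda(x)\le s-3 .
\end{equation}

\smallskip\noindent\emph{Step 2: choice of a radius.} Let $V$ be an $N$-dimensional space of solutions which are $O(\Lambda^d)$ and orthogonal to the $\psi_i$. It suffices to show that $N\le Cd^{n-1}$. Put $\delta=1/d$ and
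\[
h_s=\min(1,\ s-\lambda+\delta),\qquad
q_s(u)=\int_{\lambda\le s}\sum_jh_s^{-2\mu_j}|v_j|^2\,dm .
\]
For large $s$ the form $q_s$ is positive definite on $V$, and in a fixed basis $\det q_s=O(e^{2dNs})$. Hence there are arbitrarily large $s$ with $\det q_{s+\delta}\le e^{3dN\delta}\det q_s=e^{3N}\det q_s$. Fix such an $s$, and a basis $u^1,\dots,u^N$ of $V$ which is orthonormal for $q_{s+\delta}$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{trace}
\sum_aq_s(u^a)\ge N\Bigl(\frac{\det q_s}{\det q_{s+\delta}}\Bigr)^{1/N}\ge e^{-3}N .
\end{equation}

\smallskip\noindent\emph{Step 3: the upper bound.} At each point $x$, the sum $\sum_a|v^a_j(x)|^2$ is the supremum of $|v_j(x)|^2$ over $u\in V$ with $q_{s+\delta}(u)=1$. If $\lambda(x)\le s$ and $h=h_s(x)/2$, then on $K(x,h)$ we have $\lambda\le s+\delta$ and $h_{s+\delta}\le5h$. So \eqref{mv} gives
\[
\sum_jh_s(x)^{-2\mu_j}\sum_a|v^a_j(x)|^2\le Ch_s(x)^{-n}.
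\]
We use this where $s-3\le\lambda\le s$. Where $\lambda\le s-3$ we have $h_s=1$ and use \eqref{decay}. Thus
\[
\sum_aq_s(u^a)\le C\int_0^3\min(1,y+\delta)^{-n}\,dy+C\int_{\lambda\le s-3}e^{-2(s-\lambda)}\,dm\le C\delta^{1-n},
\]
with $C$ independent of $V$, $d$ and $s$. With \eqref{trace} this gives $N\le Cd^{n-1}$.

\smallskip
Finally, let $u$ lie in the kernel of $\cA^{(E,\beta)}$. The translates of $\chi_0e^{\beta t}r^{-\mu}u$ are bounded in $\sS'(\Pi)$, hence in some negative Sobolev norm on a fixed slab. By (E1), $u=O(\Lambda^{\max\mu_j-\beta})$. So the kernel is finite dimensional, and the last assertion follows from Theorem \ref{main}(i).
\end{proof}

\begin{thm}\label{struct}
Suppose $W$ is bounded and $\Gamma(\cA)\ne\R$. There is $C$ such that
\[
|\Index\cA^{(\beta)}|\le C(1+|\beta|)^{n-1}\qquad\text{for }\beta\notin\Gamma(\cA),
\]
and at most $CR^{n-1}$ components of $\Gamma(\cA)$ meet $[-R,R]$ for each $R\ge1$. In particular $\Gamma(\cA)$ is a locally finite union of closed intervals.
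\end{thm}

\begin{proof}
Let $m=\max\mu_j$. The formal adjoint $\cA^*$ is a scale-bounded elliptic system of order $(m-\nu,m-\mu)$. By the duality of the weighted spaces \cite[\S4.4]{E}, the adjoint of $\cA^{(L^2,\beta)}$ is $(\cA^*)^{(H^{-m},\,n+m-\beta)}$. This is Fredholm for some $\beta$, so $\Gamma(\cA^*)\ne\R$. Theorem \ref{liou}, applied to $\cA$ and to $\cA^*$, bounds the kernel and cokernel of $\cA^{(L^2,\beta)}$ by $C(1+|\beta|)^{n-1}$.

Suppose $J\ge3$ distinct components of $\Gamma(\cA)$ meet $[-R,R]$. Then there are points $\beta_1<\dots<\beta_{J-1}$ in $[-R,R]\setminus\Gamma(\cA)$ with a point of $\Gamma(\cA)$ between each two neighbours. By Theorem \ref{jump},
\[
J-2\le\Index\cA^{(\beta_1)}-\Index\cA^{(\beta_{J-1})}\le CR^{n-1}.\qedhere
\]
\end{proof}

The hypothesis $\Gamma(\cA)\ne\R$ cannot be dropped from Theorem \ref{liou}. The adjoint of the system in Theorem \ref{parity} has an infinite dimensional kernel at every weight.

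\subsection{Examples}

\begin{ex}\label{slow}
Suppose the coefficients of every $L\in\Lim B$ are independent of $t$. This holds for the operators of \cite{E}, and more generally whenever the $t$-derivatives of the coefficients of $B$ tend to zero. Let $\mathfrak B_L(z)$ be the pencil on $S^{n-1}$ obtained from $L$ by replacing $D_t$ with $z$.

An eigenvalue $z$ gives a solution $e^{izt}\phi(\omega)$ of $Lv=0$, so $\im z\in\Gamma(\cA)$. If no eigenvalue has imaginary part $\beta$, then $e^{\beta t}Le^{-\beta t}:H^\mu\to H^\nu$ is invertible \cite[Theorem 3.10]{E}. By Lemma \ref{weyl}, it and its adjoint are then $L^\infty$-injective. Hence
\[
\Gamma(\cA)=\bigcup_{L\in\Lim B}\im\operatorname{spec}\mathfrak B_L ,
\]
and by Proposition \ref{adj}, $W$ is bounded unless $\Gamma(\cA)=\R$. So for all $n$ and $k$ these systems are Fredholm exactly when $\beta\notin\Gamma(\cA)$. In the case of a single blow-down this is \cite[Theorem 4.22]{E}, together with its converse on every admissible space.
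\end{ex}

\begin{ex}
Let $g>0$ be smooth and radial, with $r\partial_r\log g=a\sin\log\log r$ for large $r$, where $a>0$. The blow-downs of $A=g^{-1}(-\Delta)g$ are the operators $r^{-c}(-\Delta)r^c$ with $|c|\le a$. Therefore
\[
\Gamma(A)=\{\beta\in\Z:\beta\le2\text{ or }\beta\ge n\}+[-a,a].
\]
For small $a$ this is a union of disjoint intervals. For large $a$ it is all of $\R$.
\end{ex}

\begin{ex}
Let $m\ge2$ be even and let $I_1,\dots,I_m\subset[-R,R]$ be compact intervals, not necessarily distinct. Let $\theta_l(t)$ be an affine function of $\sin\log t$ with range $I_l$, and for $t\ge1$ put
\[
B=\prod_{l=1}^m\bigl(D_t-i\theta_l(t)\bigr)+K(-\Delta_{S^{n-1}})^{m/2}.
\]
For $K>0$ the principal symbol is positive, so a cut-off joins $Br^{-m}$ to $(-\Delta)^{m/2}$ and gives a scale-bounded elliptic operator $A$. The eigenvalues of the pencils in Example \ref{slow} solve $\prod_l(z-ic_l)=-K\kappa^{m/2}$, where $c_l\in I_l$ and $\kappa$ is an eigenvalue of $-\Delta_{S^{n-1}}$.

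For $\kappa=0$ the roots are $ic_l$. For $\kappa\ge1$ and $K$ large there are no roots with $|\im z|\le R$: in that strip the product has argument close to $0$ when $|z|$ is large, and modulus less than $K$ otherwise. Thus $\Gamma(A)\cap[-R,R]=I_1\cup\dots\cup I_m$.
\end{ex}

\begin{ex}
Harmonic polynomials show that the exponent in Theorem \ref{liou} is optimal. For the number of components in Theorem \ref{struct}, the Laplacian is an extremal example when $n=2$. When $n\ge3$, take a metric $g$ on $S^{n-1}$ with simple spectrum \cite{U}, and let $A$ be the Laplacian of a smooth metric on $\R^n$ which equals $dr^2+r^2g$ for large $r$. Each eigenvalue $\kappa$ of $-\Delta_g$ contributes the points $\frac{n+2}2\pm\bigl(\frac{(n-2)^2}4+\kappa\bigr)^{1/2}$ to the discrete set $\Gamma(A)$. By Weyl's law, $[-R,R]$ contains at least $cR^{n-1}$ of them when $R$ is large.
\end{ex}

\end{document}
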